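\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\brh}{\boldsymbol{\rho}}
\newcommand{\be}{\boldsymbol{\eta}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\Trel}{{}^{\mathrm m}T_{\mathrm{rel}}X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

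\title{An energy method for Fredholm theorems\\ over a mixed fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ghosh's criterion for a heat-type operator
$\pa_v-\cL$ over a mixed fibration to be Fredholm between weighted Sobolev
spaces. Once $\cL$ is written as a sum of squares, the global operator, its
normal operators, its degenerate normal operators and all their adjoints
belong to a single class. One integration by parts gives an a-priori estimate
for this class that is uniform in the Fourier parameter. The criterion then
follows from one argument for all types of boundary, at every weight and every
order of regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

A singularity of a geometric flow can often be resolved by blowing up
space-time. This produces a compact manifold with corners $X$, on which the
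linearised flow is a heat operator that degenerates at the boundary. For gluing
constructions one needs to know the weights at which this operator is Fredholm.

Ghosh \cite[Theorem 6.6]{Gho26} recently answered this question in Joyce's
setting of manifolds with corners and a-corners \cite{Joy16}. The operator is
Fredholm exactly when it and its adjoint are injective near the a-corners, and
a family of model operators at each a-boundary is invertible. The time
derivative may vanish at an a-boundary, as it does for Type II singularities.
The model there is a \emph{degenerate normal operator} $i\xi\mu-\cL_\Sigma$,
in which the function $\mu$ can be unbounded. We reprove this result in full as
Theorem \ref{thm_main}, without using any of the analytic results of
\cite{Gho26}.

\paragraph{The energy method}
The proof in \cite{Gho26}, which is the only one we know, sums interior
estimates over rescaled covers built for each type of chart. It then derives
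further estimates for the model operators, treating a-corners, non-vanishing
a-boundaries and vanishing a-boundaries separately. The last case divides again
according to the size of $\xi$ and the growth of $\mu$.

Our observation is that all these operators have the form
\[
P=D_0-\sum_{j\ge1}D_j^2+\text{lower order terms},
\]
where each $D_j$ is skew-adjoint up to a bounded function, and the commutators
of the $D_j$ are combinations of the $D_j$ with bounded coefficients. Expanding
$\|Pu\|^2$ uses nothing else. For the degenerate normal operator $D_0=i\xi\mu$,
so the size of $\xi\mu$ never enters; only the logarithmic derivatives of $\mu$
do. We can therefore prove each mapping property once and apply it both on $X$
and on its boundary. No rescaled covers, quantitative interior estimates or
special arguments at $\xi=0$ are needed. The only parabolic theory we quote is
the solvability of the Cauchy problem on $\bR^m$.

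\paragraph{Earlier work}
The theorem and its setting are Ghosh's. So is the plan of reducing to $L^2$
lower bounds near the boundary, and we also take from \cite{Gho26} the
logarithmic cutoffs and the change of time variable at a vanishing a-boundary.
The elliptic prototype is due to Loya--Melrose \cite{LM03}, and the use of
Plancherel's theorem on cylinders goes back to Agmon--Nirenberg \cite{AN63}.

Our other tools are classical as well. The sum of squares form is H\"ormander's
\cite{Hor67}, expanding $\|Pu\|^2$ is the second energy estimate of parabolic
theory \cite{LSU68}, and removing cutoffs on a complete manifold follows Gaffney
\cite{Gaf54}. Detecting the essential spectrum by lower bounds at infinity is an
idea of Persson \cite{Per60}. Localised lower norms, and the passage from
pointwise to uniform invertibility, are central to the theory of limit
operators; see Lindner--Seidel \cite{LS14}. Related general theories are those
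of Carvalho--Nistor--Qiao \cite{CNQ17} for elliptic operators and of Amann
\cite{Ama14} for parabolic maximal regularity.

\paragraph{Outline of the paper}
\S\ref{sec_back} fixes terminology and recalls local regularity. In
\S\ref{sec_heat} we introduce the class of heat families, prove the energy
estimate (Lemma \ref{lem_energy}) and deduce the mapping properties of the
class. In \S\ref{sec_model} we show that the normal operators belong to it, and
we transfer lower bounds between them and the global operator (Proposition
\ref{prop_transfer}). The theorem is assembled in \S\ref{sec_fred}.

\paragraph{Limitations}
We treat the main theorem of \cite{Gho26}, which concerns scalar operators. We
do not revisit the H\"older theory, the change-of-index formula or the extension
to strongly elliptic systems given there.

\paragraph{AI disclosure}
The argument and the text were produced by an AI model.

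\subsection*{Notation}
Functions are complex-valued and vector fields are real. Below, $B$ is $X$ or
one of its a-boundaries or a-corners.
\begin{center}
\begin{tabular}{p{0.15\linewidth}p{0.75\linewidth}}
$\cA(B)$ & the a-smooth functions on $B$\\
$B^\circ$ & $B$ with its a-boundary removed and its ordinary boundary kept\\
$\pa^-B,\ \pa^+B$ & the ordinary boundary of $B$ at initial and at final time\\
$\gamma$ & restriction to $\pa^-B$\\
$C^\infty_\pm$ & the functions in $C^\infty_c(B^\circ)$ that vanish on $\pa^\pm B$\\
$P^\dagger$ & the formal adjoint of $P$\\
$\ell(P;U)$ & the lower norm of $P$ on functions supported in $U$
\end{tabular}
\end{center}

\section{Background}\label{sec_back}

\subsection{Corners and a-corners}
We follow the terminology of \cite{Joy16} and \cite[\S2.1]{Gho26}. Charts are
open subsets of products of copies of $\bR$, $[0,\infty)$ and
$\llbracket0,\infty)$. Factors of the second kind give ordinary boundaries, and
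those of the third kind give a-boundaries. The m-tangent bundle is spanned by
$x\pa_x$ for coordinates of the third kind and by $\pa_x$ for the others. The
$b$-tangent bundle uses $x\pa_x$ for both kinds of half-line. A function is
a-smooth if its iterated m-derivatives $g$ are continuous, and each
$x\pa_xg$ with $x$ of the third kind is locally $O(x^\alpha)$ for some
$\alpha>0$. By an \emph{a-corner} we mean a component of the intersection of two
a-boundaries.

We use the following direct consequences of the definitions, for compact $B$.
The algebra $\cA(B)$ consists of bounded functions and is preserved by m-vector
fields. If $Y$ is an m-vector field and $\rho$ defines an a-boundary, then
$Y\log\rho$, the powers $\rho^\eta$ with $\eta\ge0$, and the divergence of $Y$
with respect to an m-volume form all lie in $\cA(B)$. If an a-smooth function
vanishes on an a-boundary or a-corner, then so do all its m-derivatives.

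\subsection{Local regularity}
Let $L=a^{ij}\pa_i\pa_j+b^i\pa_i+c$ have coefficients on
$\bR^m\times[0,1]\ni(x,s)$ that are bounded with all their derivatives, and let
$(a^{ij})$ be real and uniformly positive definite. The following is Lions'
theorem on coercive forms \cite[Chapter 3, \S4]{LM72} for the triple
$H^{q+1}\subset H^q\subset H^{q-1}$, where coercivity is G\aa rding's inequality.

\begin{theorem}\label{thm_lions}
For $q\in\mathbb Z$ and $F\in L^2(0,1;H^{q-1}(\bR^m))$, there is a unique
$U\in L^2(0,1;H^{q+1}(\bR^m))$ with $(\pa_s-L)U=F$ and $U(0)=0$.
\end{theorem}

\begin{lem}\label{lem_local}
Let $Q\subset\bR^m\times[0,1]$ be relatively open, $u\in L^2_{\mathrm{loc}}(Q)$
and $f\in C^\infty(Q)$. Suppose that $(\pa_s-L)u=f$ holds weakly against all
functions in $C_c^\infty(Q)$ that vanish at $s=1$. Then $u\in C^\infty(Q)$, and
$u=0$ at $s=0$.
\end{lem}
\begin{proof}
Suppose that $u$ is locally in $L^2_sH^q_x$, as it is for $q=0$. For
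$\chi\in C^\infty_c(Q)$, the function $\chi u$ solves the Cauchy problem with
$F=\chi f+[\pa_s-L,\chi]u\in L^2_sH_x^{q-1}$. Existence at level $q$ and
uniqueness at level $-1$ give $\chi u\in L^2_sH_x^{q+1}$. So all $x$-derivatives
of $u$ are locally in $L^2$, and the equation gives the same for the remaining
derivatives.
\end{proof}

\section{Heat operators and heat families}\label{sec_heat}

Our hypotheses are those of \cite[\S4]{Gho26}.

\begin{ass}\label{ass_main}\leavevmode
\begin{enumerate}
\item $X$ is a compact $(m+1)$-manifold with corners and a-corners, of
codimension at most two. Its boundary components are embedded and have collars.
The a-boundaries $\Sigma_i$ have defining functions $\rho_i$, which serve as
collar coordinates. We write $\brh^{\bla}=\prod_i\rho_i^{\lambda_i}$.
\item $t:X\to[a,b]$ is an m-fibration with closed fibres over $(a,b)$. Thus $t$
is a submersion over $(a,b)$, and $\pa X$ lies over $\{a,b\}$. Each boundary
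point has a chart in which the local time $t'$, equal to $t-a$ or $b-t$, is
either a boundary coordinate or a product $x_1x_2$ of two. In the second case at
least one of $x_1,x_2$ defines an a-boundary.
\item $\cT=\pa_v-\cL$. Here $\cL$ is a second-order operator built from relative
vector fields, with a-smooth coefficients and real positive definite principal
symbol. Up to a relative vector field, $\pa_v=\brh^{\be}V$, where $\eta_i\ge0$
and $V$ is an m-vector field transverse to $\Trel$ with $Vt>0$ on $X^\circ$.
\item $\eta_i=0$ whenever $\Sigma_i$ meets the ordinary boundary.
\end{enumerate}
\end{ass}

A \emph{relative} vector field is an a-smooth section of $\Trel$, the corank one
subbundle of the m-tangent bundle that equals $\ker dt$ over $X^\circ$. In the
charts of (2) it is spanned by the coordinate fields not involved in $t'$,
together with $x_1\pa_{x_1}-x_2\pa_{x_2}$ when $t'=x_1x_2$.

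Fix an m-metric. For $k\ge0$ and $r\ge0$, the space $L^2_{\be;k+2r,r}(X)$ is the
completion of $C_c^\infty(X^\circ)$ in the norm
$\sum\|\pa_v^\beta\nabla_{\mathrm{rel}}^\alpha u\|_{L^2}$, where the sum is over
$\beta\le r$ and $\alpha+2\beta\le k+2r$. For $r\ge1$ we study
\begin{equation}\label{eq_map}
(\cT,\gamma):\brh^{\bla}L^2_{\be;k+2r,r}(X)\to
\brh^{\bla}L^2_{\be;k+2r-2,r-1}(X)\oplus\brh^{\bla}L^2_{k+2r-1}(\pa^-X).
\end{equation}
This is equivalent to the unweighted mapping for
$\cT^{\bla}=\brh^{-\bla}\cT\brh^{\bla}$, which again satisfies Assumption
\ref{ass_main}. We therefore take $\bla=0$ until \S\ref{sec_fred}.

\subsection{Sums of squares}
Choose local orthonormal frames of $\Trel$ for the principal symbol of $\cL$,
and multiply them by cutoffs whose squares sum to one. This gives relative
fields $Z_1,\dots,Z_n$ such that the symbol is $\sum Z_j\otimes Z_j$. They
generate all relative fields over $\cA(X)$. With $Z_0=\brh^{\be}V$ we obtain
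\begin{equation}\label{eq_sos}
\cT=Z_0-\sum_{j\ge1}Z_j^2+\sum_{j\ge1}b_jZ_j+c,\qquad b_j,c\in\cA(X).
\end{equation}
Brackets of relative fields are relative. Also
$[Z_0,Z_j]=\brh^{\be}[V,Z_j]-(Z_j\log\brh^{\be})Z_0$ is an $\cA(X)$-combination
of $Z_0,\dots,Z_n$. Hence $\cT$ is the case $B=X$, $d=0$, $s=t$ of the next
definition.

\begin{defn}\label{defn_family}
Let $B$ be $X$ or one of its a-boundaries or a-corners, with an m-volume form
$dV_B$. On $B^\circ\times\bR^d\ni(\sigma,y)$ consider vector fields
$Z_j=Y_j+h_j\cdot\pa_y$ for $0\le j\le n$. Here $Y_j$ is an m-vector field on
$B$, and $h_j:B^\circ\to\bR^d$ is smooth but possibly unbounded. We require:
\begin{enumerate}
\item[(F1)] There is a submersion $s:B^\circ\times\bR^d\to\bR$, locally constant
on the boundary, such that $Z_1,\dots,Z_n$ span $\ker ds$ and $Z_0s>0$. The
field $Z_0$ points inwards along $\pa^-B$ and outwards along $\pa^+B$.
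\item[(F2)] For $j\ge1$, the bracket $[Z_i,Z_j]$ is an $\cA(B)$-combination of
$Z_1,\dots,Z_n$ if $i\ge1$, and of $Z_0,\dots,Z_n$ if $i=0$.
\end{enumerate}
For $\xi\in\bR^d$ put $D_j=Y_j+i\xi\cdot h_j$. A \emph{heat family} on $B$ is
\[
P=P(\xi)=D_0-\sum_{j\ge1}D_j^2+\sum_{j\ge1}b_jD_j+c,\qquad b_j,c\in\cA(B).
\]
Its \emph{lift} is the same expression in the $Z_j$. The lift sends
$e^{i\xi\cdot y}u(\sigma)$ to $e^{i\xi\cdot y}P(\xi)u$.
\end{defn}

The $D_j$ obey the relations (F2), with the same coefficients for all $\xi$. Let
$\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(B)$. Let
$\la\cdot,\cdot\ra_\pm$ and $|\cdot|_\pm$ refer to $L^2(\pa^\pm B)$ with the
density $|\iota_{Y_0}dV_B|$. Since $i\xi\cdot h_j$ is imaginary and
$Y_1,\dots,Y_n$ are tangent to $\pa^\pm B$, the divergence theorem gives
\begin{equation}\label{eq_ibp}
\la D_ju,w\ra+\la u,D_jw\ra=-\la(\dv Y_j)u,w\ra
+\delta_{j0}\bigl(\la u,w\ra_+-\la u,w\ra_-\bigr)
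\end{equation}
for $u,w\in C^\infty_c(B^\circ)$. It follows that $P^\dagger$ is a heat family
for $-Z_0,Z_1,\dots,Z_n$, with the roles of $\pa^\pm B$ exchanged. So
\emph{every statement below also applies to $P^\dagger$}. Moreover
$\la Pu,w\ra=\la u,P^\dagger w\ra$ for $u\in C^\infty_-$ and $w\in C^\infty_+$.

With sums over $i,j\ge1$, define
\begin{gather*}
\|u\|_1^2=\|u\|^2+\sum\|D_ju\|^2,\qquad |u|_1^2=|u|_-^2+\sum|D_ju|_-^2,\\
\|u\|_E^2=\|u\|_1^2+\|D_0u\|^2+\sum\|D_iD_ju\|^2 .
\end{gather*}
Let $E$ be the completion of $C^\infty_c(B^\circ)$ in $\|\cdot\|_E$. Let $H^1_-$
be the completion of $C_c^\infty(\pa^-B^\circ)$ in $|\cdot|_1$. These norms
depend on $\xi$, but \emph{all constants in this section are independent of
$\xi$}. By (F1) the $Z_j$ span every tangent space of $B^\circ\times\bR^d$, so
for compact $\Omega\subset B^\circ$ we have
\begin{equation}\label{eq_rellich}
\|u\|_{H^1(\Omega)}+|\xi|\,\|u\|_{L^2(\Omega)}\le C_\Omega\|u\|_E .
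\end{equation}

\subsection{A-priori estimates}

\begin{lem}\label{lem_energy}
The restriction $\gamma:E\to H^1_-$ is bounded, and every $u\in E$ satisfies
\begin{align}
\|u\|_1^2&\le2\re\la Pu,u\ra+|u|_-^2+C\|u\|^2,\label{eq_first}\\
\|u\|_E&\le C\bigl(\|Pu\|+|u|_1+\|u\|\bigr).\label{eq_second}
\end{align}
\end{lem}
\begin{proof}
We may take $u\in C^\infty_c(B^\circ)$. By \eqref{eq_ibp},
\begin{equation}\label{eq_id1}
\re\la Pu,u\ra=\|u\|_1^2+\tfrac12\bigl(|u|_+^2-|u|_-^2\bigr)+O(\|u\|_1\|u\|),
\end{equation}
which gives \eqref{eq_first}. Now write $\equiv$ for equality up to
$O(\|u\|_E\|u\|_1)$. Using \eqref{eq_ibp} and (F2) alternately, we find for
$i,j\ge1$ that
\begin{align*}
\la D_i^2u,D_j^2u\ra&\equiv-\la D_iu,D_iD_j^2u\ra\equiv-\la D_iu,D_jD_iD_ju\ra
\equiv\la D_jD_iu,D_iD_ju\ra\equiv\|D_iD_ju\|^2,\\
-2\re\la D_0u,D_j^2u\ra&\equiv2\re\la D_jD_0u,D_ju\ra
\equiv2\re\la D_0D_ju,D_ju\ra\equiv|D_ju|_+^2-|D_ju|_-^2 .
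\end{align*}
Therefore
\begin{equation}\label{eq_id2}
\|Pu\|^2\equiv\|u\|_E^2+\sum_{j\ge1}\bigl(|D_ju|_+^2-|D_ju|_-^2\bigr).
\end{equation}
Together with \eqref{eq_first}, this gives \eqref{eq_second}. Finally, take
$\kappa\in\cA(B)$ equal to $1$ near $\pa^-B$ and to $0$ near $\pa^+B$. Applying
\eqref{eq_id1} and \eqref{eq_id2} to $\kappa u$ gives $|u|_1\le C\|u\|_E$.
\end{proof}

We use one family of cutoffs throughout. Fix a smooth $\theta:\bR\to[0,1]$ equal
to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For defining functions
$\rho_i$ of the a-boundaries of $B$, set
\[
\theta_i=\theta(\ep\log\rho_i),\qquad
\chi_i=\theta_i\prod_{l<i}(1-\theta_l),\qquad \chi=\prod_i(1-\theta_i).
\]
Then $\chi+\sum\chi_i=1$, and $\chi_i$ is supported in $\{\rho_i\le e^{-1/\ep}\}$.
The function $\chi$ lies in $C_c^\infty(B^\circ)$, and equals $1$ on any given
compact subset of $B^\circ$ once $\ep$ is small. All m-derivatives of positive
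order of these functions are $O(\ep)$. So if $\psi$ is $\chi$ or $\chi_i$, then
\begin{equation}\label{eq_comm}
[P,\psi]u=-2\sum_{j\ge1}(Y_j\psi)D_ju+O(\ep)u,\qquad Y_j\psi=O(\ep).
\end{equation}

\begin{lem}\label{lem_cutoff}
If $u\in C^\infty(B^\circ)$ and $\|u\|+\|Pu\|+|u|_1<\infty$, then $u\in E$.
\end{lem}
\begin{proof}
By \eqref{eq_comm}, $\|\chi[P,\chi]u\|\le C\ep(\|\chi u\|_1+\|u\|)$. Hence
\eqref{eq_first}, applied to $\chi u$, bounds $\|\chi u\|_1$ as $\ep\to0$. So
$\|u\|_1<\infty$, and now \eqref{eq_comm} gives $P(\chi u)\to Pu$ in $L^2$. Also
$\|\chi u-u\|+|\chi u-u|_1\to0$. By \eqref{eq_second}, $\chi u$ is Cauchy in $E$.
\end{proof}

\subsection{Global mapping properties}
Let $A$ be the closure in $L^2(B)$ of $P|_{C^\infty_-}$, and let $A^\dagger$ be
the closure of $P^\dagger|_{C^\infty_+}$. By \eqref{eq_second}, the domain of $A$
is the closure of $C^\infty_-$ in $E$.

\begin{prop}\label{prop_shift}
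For large $K\in\bR$, the map $(P+K,\gamma):E\to L^2\oplus H^1_-$ is an
isomorphism. Its inverse sends smooth compactly supported data to smooth
functions. The domain of $A$ is $\ker\gamma$, and $A^*=A^\dagger$.
\end{prop}
\begin{proof}
For large $K$, Lemma \ref{lem_energy} gives
$\|u\|_E\le C(\|(P+K)u\|+|u|_1)$. So the map is injective with closed range, and
$A+K$ has closed range.

Suppose that $u\in L^2$, that $f$ is smooth, and that
$\la u,(P^\dagger+K)w\ra=\la f,w\ra$ for all $w\in C_+^\infty$. Then
$e^{i\xi\cdot y}u$ is a weak solution of the lifted equation. By (F1), the lift
divided by $Z_0s$ has the form $\pa_s-L$ in local coordinates $(x,s)$. Lemma
\ref{lem_local} shows that $u$ is smooth and that $\gamma u=0$.

Let $w\in L^2$ be orthogonal to the range of $A+K$. The previous paragraph,
applied to $P^\dagger$, shows that $w$ is smooth, vanishes on $\pa^+B$ and solves
$(P^\dagger+K)w=0$. By Lemma \ref{lem_cutoff} it lies in $E$, so the estimate
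above for $P^\dagger$ gives $w=0$. Thus $A+K$ is onto.

The closed range of $(P+K,\gamma)$ therefore contains $L^2\oplus0$. Every
$g\in C_c^\infty(\pa^-B^\circ)$ has an extension $\tilde g\in C^\infty_c(B^\circ)$,
so the range is everything. Since $P+K$ is injective on $\ker\gamma$, the domain
of $A$ is all of $\ker\gamma$. If $u$ has smooth compactly supported data
$(f,g)$, then $u-\tilde g$ lies in this domain, and it is smooth by the second
paragraph. Finally $A^\dagger\subset A^*$. As $A^\dagger+K$ is onto and $A^*+K$
is injective, the two operators are equal.
\end{proof}

\begin{defn}
For open $U\subset B$, the \emph{lower norm} is
\[
\ell(P;U)=\inf\{\|Pu\|:u\in C^\infty_-,\ \operatorname{supp}u\subset U,\ \|u\|=1\}.
\]
For $P^\dagger$ we use $C_+^\infty$ instead. We say that $P$ is \emph{bounded
below near} $S\subset B$ if $\ell(P;U)>0$ for some neighbourhood $U$ of $S$.
\end{defn}

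An a-corner of $X$ is disjoint from the ordinary boundary. So for $\cT$ at an
a-corner, this is the property called \emph{injective near} the corner in
\cite{Gho26}.

\begin{lem}\label{lem_glue}
Suppose that each a-boundary of $B$ has a neighbourhood $U_i$ with
$\ell(P;U_i)\ge c_0>0$. Then there are $C$ and $\ep$, depending on $c_0$ and the
$U_i$ but not on $\xi$, such that
\[
\|u\|\le C\bigl(\|Pu\|+\|\chi u\|\bigr)\qquad\text{for all }u\in C^\infty_- .
\]
\end{lem}
\begin{proof}
For small $\ep$, each $\chi_i$ is supported in $U_i$. By \eqref{eq_comm} and
\eqref{eq_second},
\[
\|u\|\le\|\chi u\|+c_0^{-1}\sum_i\|P(\chi_iu)\|
\le\|\chi u\|+C\|Pu\|+C\ep\|u\| .
\]
For small $\ep$ the last term can be absorbed.
\end{proof}

\begin{prop}\label{prop_crit}
Fix $\xi$ and consider $(P,\gamma):E\to L^2\oplus H^1_-$.
\begin{enumerate}
\item It is an isomorphism if and only if $\ell(P;B)>0$ and $\ell(P^\dagger;B)>0$.
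\item It is Fredholm if and only if $P$ and $P^\dagger$ are bounded below near
every a-boundary of $B$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop_shift}, $\gamma$ is onto, so we may replace
$(P,\gamma)$ by $A$, whose adjoint is $A^\dagger$. A closed densely defined
operator is bijective exactly when it and its adjoint are bounded below. This
proves (1). It is Fredholm exactly when it and its adjoint have
finite-dimensional kernel and closed range.

Suppose that $P$ is bounded below near every a-boundary. Lemma \ref{lem_glue} and
\eqref{eq_second} give $\|u\|_E\le C(\|Au\|+\|\chi u\|)$ on $\ker\gamma$. The map
$\chi:E\to L^2$ is compact by \eqref{eq_rellich} and Rellich's theorem. An
estimate with compact error implies that the kernel is finite-dimensional and the
range is closed \cite[Lemma 4.3.9]{BS18}.

Conversely, suppose that $A$ has these two properties. Then
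$\|u\|\le C(\|Au\|+\|\Pi u\|)$, where $\Pi$ is the finite-rank projection onto
$\ker A$. If $P$ were not bounded below near some a-boundary, there would be unit
vectors $u_l\in C^\infty_-$ with disjoint supports and $Pu_l\to0$. These tend
weakly to zero, so $\Pi u_l\to0$, a contradiction. The same arguments apply to
$A^\dagger$.
\end{proof}

\begin{prop}\label{prop_uniform}
Suppose that each a-boundary of $B$ has a neighbourhood $U$ with
$\inf_\xi\ell(P(\xi);U)>0$, and that $(P(\xi),\gamma)$ is an isomorphism for every
$\xi$. Then $\inf_\xi\ell(P(\xi);B)>0$.
\end{prop}
\begin{proof}
Otherwise there are parameters $\xi_l$ and unit vectors $u_l\in C^\infty_-$ with
$P(\xi_l)u_l\to0$. By Lemma \ref{lem_glue}, $\liminf\|\chi u_l\|>0$ for a fixed
$\chi$. By \eqref{eq_second} and \eqref{eq_rellich}, the $\xi_l$ are then bounded,
and $\chi u_l$ is bounded in $H^1$. Along a subsequence, $\xi_l\to\xi$ and
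$u_l\rightharpoonup u$ in $L^2$, with $\chi u_l\to\chi u$ strongly. In particular
$u\ne0$. For $w\in C_+^\infty$,
\[
\la u,P(\xi)^\dagger w\ra=\lim\la u_l,P(\xi_l)^\dagger w\ra
=\lim\la P(\xi_l)u_l,w\ra=0 .
\]
So at the parameter $\xi$ we have $u\in\ker(A^\dagger)^*=\ker A=0$, a
contradiction.
\end{proof}

\subsection{Higher regularity}
We return to $B=X$ and $P=\cT$. For a word $I$ in the letters $0,\dots,n$, write
$Z^I$ for the corresponding product of vector fields. Give the letter $0$ weight
two and the other letters weight one, and call $I$ \emph{spatial} if it has no
zeros. By (F2), reordering $I$ changes $Z^I$ by an $\cA(X)$-combination of words
of smaller weight with no more zeros.

Put $p=k+2r$. It follows that the norm of $H^{p,r}:=L^2_{\be;p,r}(X)$ is
equivalent to $\sum\|Z^Iu\|$, summed over words of weight at most $p$ with at most
$r$ zeros. In particular $H^{2,1}=E$. By Assumption \ref{ass_main}(4),
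$|\iota_{Z_0}dV_X|$ is an m-volume form on $\pa^-X$. The fields $Z_1,\dots,Z_n$
span its m-tangent bundle, so $H^1_-=L^2_1(\pa^-X)$. Lemma \ref{lem_energy},
applied to $Z^Iu$ for spatial $I$, now shows that $(\cT,\gamma)$ is bounded from
$H^{p,r}$ to
\[
F^{p,r}:=H^{p-2,r-1}\oplus L^2_{p-1}(\pa^-X).
\]

\begin{prop}\label{prop_higher}
Whether $(\cT,\gamma):H^{p,r}\to F^{p,r}$ is Fredholm does not depend on $k\ge0$
and $r\ge1$.
\end{prop}
\begin{proof}
Let $G:F^{2,1}\to E$ be the inverse of $(\cT+K,\gamma)$. We first show that $G$
maps $F^{p,r}$ boundedly to $H^{p,r}$. By density it suffices to estimate
$u=G(f,g)$ for smooth compactly supported data. Then $u$ is smooth, and
\begin{equation}\label{eq_subst}
Z_0u=f+\Bigl(\sum Z_j^2-\sum b_jZ_j-c-K\Bigr)u .
\end{equation}
Let $I$ be spatial of length $l$, with $1\le l\le p-2$. The commutator
$[\cT,Z^I]$ is an $\cA(X)$-combination of spatial words of length at most $l+1$
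and of terms $Z^JZ_0$, where $J$ is spatial of length at most $l-1$. By
\eqref{eq_subst}, $\|\cT Z^Iu\|$ is therefore bounded by $\|f\|_{H^{p-2,r-1}}$ and
the spatial derivatives of $u$ of order at most $l+1$. Lemma \ref{lem_cutoff} and
\eqref{eq_second}, applied to $Z^Iu$, then bound those of order $l+2$. By
induction all spatial derivatives of order at most $p$ are bounded by
$C\|(f,g)\|_{F^{p,r}}$. The remaining words are handled by induction on the number
of zeros: move one zero to the right and use \eqref{eq_subst}. Finally
$\chi u\to u$ in the norm of $H^{p,r}$, so $u\in H^{p,r}$.

Thus $G:F^{p,r}\to H^{p,r}$ is an isomorphism for every $(p,r)$. We have
$(\cT,\gamma)G=1-R$, where $R(f,g)=(KG(f,g),0)$. The map $R$ preserves $F^{p,r}$
and sends $F^{2q,q}$ into $F^{2q+2,q+1}$ for all $q\ge1$. It therefore induces a
nilpotent map on the vector space $F^{2,1}/F^{p,r}$, and $1-R$ is bijective on
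this quotient. By the snake lemma, $1-R$ has the same kernel and cokernel on
$F^{p,r}$ as on $F^{2,1}$. A bounded operator is Fredholm exactly when these two
spaces are finite-dimensional.
\end{proof}

\section{Analysis of the model problems}\label{sec_model}

Let $S$ be an a-boundary or an a-corner, of codimension $d$. It is
\emph{vanishing} if $\brh^{\be}|_S=0$, and \emph{non-vanishing} otherwise. The
collars give a neighbourhood $S\times\llbracket0,\delta)^d$ with coordinates
$(\sigma,\rho)$. There $t'=f(\sigma)\rho^\nu$ for some $\nu\in(0,\infty)^d$, up to
a positive a-smooth factor equal to $1$ on $S$. We absorb this factor into one of
the coordinates $\rho$, which does not affect the definitions below. Then $\Trel$
is invariant under dilations of $\rho$.

Multiplying $dV_X$ by a positive $h\in\cA(X)$ replaces $\cT^\dagger$ by
$h^{-1}\cT^\dagger h$, and changes lower norms only by bounded factors. Near $S$
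we may therefore assume that $dV_X=dV_S\prod d\rho_i/\rho_i$, for any given
m-volume form $dV_S$.

\subsection{Normal operators}
For a function, m-vector field or m-differential operator $Z$, let $Z^S$ be the
dilation-invariant one obtained by freezing its coefficients at $S$. Freezing
respects sums and products, and it takes relative fields to relative fields. The
following definitions are those of \cite{Gho26}.

\begin{defn}\label{defn_normal}
The \emph{normal operators} at $S$ are
$N_S(\xi)=\rho^{-i\xi}\cT^S\rho^{i\xi}$ for $\xi\in\bR^d$, acting on functions of
$\sigma$.
\begin{enumerate}
\item If $S$ is non-vanishing, we regard $(N_S(\xi),\gamma)$ as a map into
$L^2(S)\oplus L^2_1(\pa^-S)$. Its domain is the completion of $C_c^\infty(S^\circ)$
in the $L^2$ norms of $(\pa_v|_S)u$ and of the $b$-derivatives of $u$ of order at
most two.
\item If $S$ is a vanishing a-boundary with exponent $\eta>0$, the
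\emph{degenerate normal operators} are
\[
N_{S,\deg}(\xi)=i\xi\mu+N_S(0),\qquad
\mu=-\eta^{-1}\pa_v\bigl(t'^{-\eta/\nu}\bigr)\big|_S .
\]
The target is $L^2(S)$. The domain is as in (1), with $\xi\mu u$ in place of
$(\pa_v|_S)u$.
\item If $S$ is a vanishing a-corner, its normal operators are \emph{positive} if
there are a volume form on $S$ and $c_0>0$ such that
$\re\la N_S(\xi)u,u\ra\ge c_0\|u\|^2$ for all $\xi$ and $u$.
\end{enumerate}
\end{defn}

From now on $e,e_j,e_I$ denote a-smooth functions near $S$ that vanish on $S$. We
call an operator $R$ \emph{negligible} if $R=\sum e_IZ^I$, summed over words of
weight at most two. Its formal adjoint is then negligible too. By
\eqref{eq_second},
\begin{equation}\label{eq_negl}
\|Ru\|\le o(1)\bigl(\|\cT u\|+\|u\|\bigr)\quad\text{as }\delta\to0,
\end{equation}
uniformly for $u\in C^\infty_-$ supported in $\{|\rho|<\delta\}$. The same holds
with $\cT^\dagger$ and $C^\infty_+$. For $j\ge1$, the field $Z_j^S-Z_j$ is relative
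and vanishes on $S$, so it has the form $\sum_{l\ge1}e_lZ_l$. By \eqref{eq_sos},
\begin{equation}\label{eq_freeze}
(\cT-Z_0)-(\cT-Z_0)^S\quad\text{is negligible.}
\end{equation}

\begin{lem}\label{lem_model}
The operators in case (1) or (2) of Definition \ref{defn_normal} form a heat family
$P_S(\xi)$ on $S$, and their domain and target are $E$ and $L^2\oplus H^1_-$.
Moreover, near $S$ there are coordinates $(\sigma,y)\in S^\circ\times\bR^d$ on
$X^\circ$ and a positive function $w(y)$ with the following properties.
\begin{enumerate}
\item[(a)] $dV_X=w^2\,dV_S\,dy$.
\item[(b)] $\rho\to0$ as all components of $y$ tend to $-\infty$, locally uniformly
in $\sigma\in S^\circ$.
\item[(c)] $\cT-w^{-1}\cT_Sw$ is negligible, where $\cT_S$ is the lift of $P_S$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Case (1).} Take $y=\log\rho$, $w=1$ and $\cT_S=\cT^S$, with the fields
$Z_0^S,\dots,Z_n^S$. Condition (F1) holds with $s=\pm f(\sigma)\rho^\nu$, and (F2)
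follows by freezing the relations on $X$. We have
$(\brh^{\be})^S=(1+e)\brh^{\be}$ and $V^S=(1+e_0)V+\sum_{j\ge1}e_jZ_j$. So
$Z_0^S-Z_0$ is negligible, and (c) follows from \eqref{eq_freeze}.

\emph{Case (2).} Here $S$ misses the ordinary boundary, so $\rho\pa_\rho$ is
transverse to $\Trel$. Hence
\begin{equation}\label{eq_Z0}
Z_0=(1+e)\,q(\sigma)\rho^\eta\,\rho\pa_\rho+\sum_{j\ge1}e_jZ_j ,
\end{equation}
where $q$ is a nowhere zero a-smooth function times non-negative powers of the
defining functions of $\pa S$. Put
\[
y=-\eta^{-1}t'^{-\eta/\nu},\qquad w=|\eta y|^{-1/2}.
\]
Then $\rho\pa_\rho y=|\eta y|=f^{-\eta/\nu}\rho^{-\eta}$, which gives (a) and (b).
It also gives $\mu=qf^{-\eta/\nu}$, and $q\rho^\eta\rho\pa_\rho=\mu\pa_y$ in the
coordinates $(\sigma,y)$.

For $j\ge1$ the field $Z_j^S$ annihilates $y$, so in these coordinates it is a
vector field $Y_j$ on $S$. Take the fields $\mu\pa_y,Y_1,\dots,Y_n$ and the operator
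$\cT_S=\mu\pa_y+\cT^S$, noting that $Z_0^S=0$. Condition (F1) holds with $s=\pm y$.
The brackets $[Y_i,Y_j]$ are obtained by freezing, and
\[
[\mu\pa_y,Y_j]=-(Y_j\log|\mu|)\,\mu\pa_y .
\]
Since $\mu$ is a nowhere zero a-smooth function times real powers of defining
functions, $Y_j\log|\mu|\in\cA(S)$. This proves (F2). Finally $Z_0-\mu\pa_y$ is
negligible by \eqref{eq_Z0}, and so is
$w^{-1}\cT_Sw-\cT_S=-\mu/(2y)=\eta q\rho^\eta/2$. With \eqref{eq_freeze} this gives
(c).

In both cases the charts of Assumption \ref{ass_main}(2) show that $Y_1,\dots,Y_n$
span the $b$-tangent bundle of $S$. All the $h_j$ are a-smooth, except for
$h_0=\mu$ in case (2). So for each fixed $\xi$, the norms of $E$ and $H^1_-$ are
equivalent to those in Definition \ref{defn_normal}.
\end{proof}

\subsection{Transfer of lower bounds}

\begin{prop}\label{prop_transfer}
Let $S$ be an a-boundary or a non-vanishing a-corner.
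\begin{enumerate}
\item $\ell(P_S(\xi);U\cap S)\ge\ell(\cT;U)$ for every open $U\subset X$ and every
$\xi$.
\item If $\inf_\xi\ell(P_S(\xi);S)>0$, then $\cT$ is bounded below near $S$.
\end{enumerate}
Both statements also hold for $\cT^\dagger$ and $P_S^\dagger$.
\end{prop}
\begin{proof}
By Lemma \ref{lem_model}(a), $u\mapsto wu$ is an isometry into
$L^2(S^\circ\times\bR^d)$. Taking adjoints in (c) shows that
$\cT^\dagger-w^{-1}\cT_S^\dagger w$ is negligible too, so it suffices to treat
$\cT$. For $u\in C^\infty_-$ supported in $\{|\rho|<\delta\}$, \eqref{eq_negl} gives
\begin{equation}\label{eq_compare}
\bigl|\,\|\cT u\|-\|\cT_S(wu)\|\,\bigr|\le o(1)\bigl(\|\cT u\|+\|u\|\bigr)
\quad\text{as }\delta\to0 .
\end{equation}
Plancherel's theorem in $y$ gives
$\|\cT_S(wu)\|\ge\inf_\xi\ell(P_S(\xi);S)\,\|u\|$. This proves (2).

For (1), take a unit vector $v\in C_-^\infty$ on $S$, supported in $U\cap S$, and a
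unit vector $\psi\in C_c^\infty(\bR^d)$. Define a unit vector $u$ by
\[
wu=v(\sigma)\,e^{i\xi\cdot y}\,\kappa^{d/2}\psi\bigl(\kappa(y-y_0)\bigr).
\]
Then $\|\cT_S(wu)\|$ is independent of $y_0$, and it tends to $\|P_S(\xi)v\|$ as
$\kappa\to0$. Fix $\kappa$ and send all components of $y_0$ to $-\infty$. By (b),
$u$ is eventually supported in $U\cap\{|\rho|<\delta\}$ for any given $\delta$. So
\eqref{eq_compare} gives $\ell(\cT;U)\le\|\cT_S(wu)\|$. Now let $\kappa\to0$.
\end{proof}

\begin{lem}\label{lem_positive}
If the normal operators at a vanishing a-corner $S$ are positive, then $\cT$ and
$\cT^\dagger$ are bounded below near $S$.
\end{lem}
\begin{proof}
Take $dV_S$ to be the volume form in the definition of positivity, and let
$\cT'=Z_0+\cT^S$. Since $Z_0^S=0$, the difference $\cT-\cT'$ is negligible by
\eqref{eq_freeze}. The function $\dv Z_0=\brh^{\be}(\dv V+V\log\brh^{\be})$ vanishes
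on $S$. Hence \eqref{eq_ibp} and Plancherel's theorem in $\log\rho$ give
\[
\re\la\cT'^\dagger u,u\ra=\re\la\cT'u,u\ra\ge(c_0-o(1))\|u\|^2
\]
for $u$ supported in $\{|\rho|<\delta\}$. The claim follows from the
Cauchy--Schwarz inequality and \eqref{eq_negl}.
\end{proof}

\section{The Fredholm theorem}\label{sec_fred}

We can now prove \cite[Theorem 6.6]{Gho26}. The adjoint of $\cT^{\bla}$ is
$\brh^{\bla}\cT^\dagger\brh^{-\bla}$, which is written $\cT^{*-\bla}$ there.

\begin{theorem}\label{thm_main}
Suppose that Assumption \ref{ass_main} holds. Let $\bla$ be any weight, and let
$k\ge0$ and $r\ge1$. The mapping \eqref{eq_map} is Fredholm if and only if the
following two conditions hold.
\begin{enumerate}
\item $\cT^{\bla}$ and its adjoint are injective, that is, bounded below, near every
a-corner.
\item For every $\xi\in\bR$, the normal operator $(N_\Sigma(\xi),\gamma)$ of
$\cT^{\bla}$ is an isomorphism at each non-vanishing a-boundary $\Sigma$, and the
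degenerate normal operator $N_{\Sigma,\deg}(\xi)$ of $\cT^{\bla}$ is an isomorphism
at each vanishing a-boundary $\Sigma$.
\end{enumerate}
Condition (1) alone implies that the operators in (2) are Fredholm. Condition (1)
holds if the normal operators of $\cT^{\bla}$ are isomorphisms at each non-vanishing
a-corner and positive at each vanishing a-corner.
\end{theorem}
\begin{proof}
Replace $\cT$ by $\cT^{\bla}$. By Propositions \ref{prop_higher} and
\ref{prop_crit}(2), the mapping \eqref{eq_map} is Fredholm if and only if
\begin{equation}\label{eq_star}
\cT\text{ and }\cT^\dagger\text{ are bounded below near every a-boundary of }X.
\end{equation}
By Lemma \ref{lem_model}, condition (2) says that each $(P_\Sigma(\xi),\gamma)$ is an
isomorphism. By Proposition \ref{prop_crit}(1), this property is symmetric in
$P_\Sigma$ and $P_\Sigma^\dagger$.

Assume \eqref{eq_star}. Every a-corner lies in an a-boundary, so (1) holds. By
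Proposition \ref{prop_transfer}(1), $P_\Sigma(\xi)$ and $P_\Sigma(\xi)^\dagger$ have
positive lower norm on $\Sigma$. Proposition \ref{prop_crit}(1) then gives (2).

Now assume (1), and let $\Sigma$ be an a-boundary. The a-boundaries of $\Sigma$ are
a-corners of $X$. By Proposition \ref{prop_transfer}(1), each of them has a
neighbourhood in $\Sigma$ on which $P_\Sigma(\xi)$ and $P_\Sigma(\xi)^\dagger$ are
bounded below uniformly in $\xi$. So $(P_\Sigma(\xi),\gamma)$ is Fredholm by
Proposition \ref{prop_crit}(2). If (2) also holds, then Proposition
\ref{prop_uniform} extends the uniform lower bounds to all of $\Sigma$. Proposition
\ref{prop_transfer}(2) now gives \eqref{eq_star}.

It remains to prove the last assertion. An a-corner has no boundary. So if it is
non-vanishing and its normal operators are isomorphisms, Propositions
\ref{prop_uniform} and \ref{prop_transfer}(2) apply to it directly, for both $\cT$ and
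$\cT^\dagger$. The vanishing a-corners are covered by Lemma \ref{lem_positive}.
\end{proof}

\begin{rem}
Combining \eqref{eq_star} with Proposition \ref{prop_transfer} gives a form of the
criterion that does not mention corners:
\[
\eqref{eq_map}\text{ is Fredholm}\iff
\inf_{\Sigma,\,\xi}\ \min\bigl\{\ell(P_\Sigma(\xi);\Sigma),\,
\ell(P_\Sigma(\xi)^\dagger;\Sigma)\bigr\}>0 .
\]
The role of condition (1) is to turn invertibility at each $\xi$ into this uniform
bound.
\end{rem}

\end{document}
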